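\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\renewcommand{\subset}{\subseteq}
\newcommand{\rest}{\restriction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}[2]{J^{[#1]}_{#2}}

\title[Iterated $\Gamma$-jumps]{Strong ergodicity and Borel reducibility between iterated $\Gamma$-jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For countably infinite groups $\Gamma,\Delta$ and countable ordinals $\alpha,\beta\geq1$, we determine when the $\alpha$-th iterated $\Gamma$-jump is generically ergodic with respect to the $\beta$-th iterated $\Delta$-jump. The answer is in terms of subnormal series, and extends Shani's theorem on a single jump. We also determine when $E_\infty^{[\Gamma]}$ is Borel reducible to $E_\infty^{[\Delta]}$, and when every iterated $\Gamma$-jump is Borel reducible to an iterated $\Delta$-jump. This answers questions of Clemens and Coskey and of Shani. The main tool is a cocycle superrigidity theorem for full support wreath products, valid for both category and measure.

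We further characterize the locally finite groups whose jump is proper. In particular, the jump of $\bigoplus_p\Z_p$ is not proper.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the Polish spaces $X$ and $Y$ carry equivalence relations $E$ and $F$. A map $f\colon X\to Y$ is a \textbf{homomorphism} if it sends related points to related points, and a \textbf{reduction} if it also sends unrelated points to unrelated points. We write $E\leq_BF$ when a Borel reduction exists. As usual, $E_0$ is eventual equality on $2^\omega$, $E_\infty$ is a universal countable Borel equivalence relation, and $E^I$ is coordinatewise $E$-equivalence on $X^I$.

We treat category and measure together. \textbf{Small} means either meager, or null for a fixed Borel probability measure. Powers of $X$ get the product topology or measure. Complements of small sets are \textbf{large}, and ``a.e.'' means ``on a large set''. We call $E$ \textbf{ergodic} if each invariant Borel set is small or large, and \textbf{properly ergodic} if in addition its classes are small. A homomorphism is \textbf{trivial} if it sends a large set into one class, and $E$ is \textbf{$F$-ergodic} if all Borel homomorphisms from $E$ to $F$ are trivial. The word \textbf{generically} indicates that only category is meant.

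For a countable group $\Gamma$, the \textbf{$\Gamma$-jump} $E^{[\Gamma]}$ of Clemens and Coskey \cite{CC22} relates $x,y\in X^\Gamma$ when some shift of $x$ is $E^\Gamma$-equivalent to $y$. Its iterates are
\[
\J\Gamma0(E)=E,\qquad \J\Gamma{\alpha+1}(E)=\big(\J\Gamma\alpha(E)\big)^{[\Gamma]},\qquad
\J\Gamma\lambda(E)=\Big(\bigoplus_{\alpha<\lambda}\J\Gamma\alpha(E)\Big)^{[\Gamma]}
\]
for limit $\lambda$, where $\bigoplus$ is disjoint union. When $E$ is equality on $\{0,1\}$ we write $\J\Gamma\alpha$.

\subsection{Strong ergodicity for iterated jumps}

A \textbf{section} of $\Delta$ is a group isomorphic to a quotient of a subgroup of $\Delta$. Let $E$ be a properly ergodic countable Borel equivalence relation. Shani \cite[Theorem 1.3]{Sha19} proved that $E^{[\Gamma]}$ is $E_\infty^{[\Delta]}$-ergodic exactly when no homomorphism from $\Gamma$ to a section of $\Delta$ has finite kernel. In \cite{Sha26} he showed, for category, that $E^{[\Gamma]}$ is $\J\Delta\beta$-ergodic for all $\beta$, provided that every such homomorphism has finite image and kernel isomorphic to $\Gamma$. He also treated some further examples in which all the images are finite. We find the exact condition at every level.

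\begin{defn}
A \textbf{$\Delta$-series} of length $n<\omega$ in a topological group $P$ is a chain of open subgroups $P=P_0\trianglerighteq P_1\trianglerighteq\dots\trianglerighteq P_n$ in which each $P_i/P_{i+1}$ is a section of $\Delta$. For a countable discrete group $\Gamma$, let $\ell_\Delta(\Gamma)$ be the least length of a $\Delta$-series ending in a finite group, and $\ell^*_\Delta(\Gamma)$ the least length of one ending in the trivial group. For a closed group $P$ of permutations of a countable set, let $d_\Delta(P)$ be the least length of a $\Delta$-series whose last term has a finite orbit. If there is no such series the value is $\infty$, which is regarded as larger than every ordinal.
\end{defn}

\begin{thm}\label{thm;main}
Let $\Gamma,\Delta$ be countable groups, $E$ a properly ergodic countable Borel equivalence relation, and $\alpha<\omega_1$. The following are equivalent:
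\begin{enumerate}
\item $\ell_\Delta(\Gamma)\leq\alpha$;
\item $E^{[\Gamma]}$ is not $\J\Delta\alpha(E_\infty)$-ergodic;
\item $E^{[\Gamma]}$ is not $\J\Delta\alpha(E_\infty^\omega)$-ergodic;
\item $E^{[\Gamma]}\leq_B\J\Delta\alpha(E_\infty^\omega)$.
\end{enumerate}
\end{thm}

The theorem of \cite{Sha19} is the equivalence of (1) and (2) for $\alpha=1$. We can iterate on both sides. Let $\Gamma^{\wr0}$ be the trivial group acting on a point, and let $\Gamma^{\wr(m+1)}=(\Gamma^{\wr m})^\Gamma\rtimes\Gamma$ act on $\Gamma\times\Gamma^m$ in the usual way.

\begin{thm}\label{thm;all}
Let $\Gamma,\Delta$ be countably infinite groups and $1\leq\alpha,\beta<\omega_1$. Write $\alpha=\lambda+m$, where $m<\omega$ and $\lambda$ is either $1$ or a limit ordinal. Then
\[
\J\Gamma\alpha\text{ is generically }\J\Delta\beta\text{-ergodic}\iff\beta\leq d_\Delta(\Gamma^{\wr m}).
\]
Moreover $d_\Delta(\Gamma^{\wr0})=0$ and $d_\Delta(\Gamma^{\wr1})=\ell_\Delta(\Gamma)$. For $m\geq2$,
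\[
m\,\ell_\Delta(\Gamma)\leq d_\Delta(\Gamma^{\wr m})\leq(m-1)\ell_\Delta^*(\Gamma)+\ell_\Delta(\Gamma),
\]
and $d_\Delta(\Gamma^{\wr m})$ is finite if and only if $\ell^*_\Delta(\Gamma)$ is finite.
\end{thm}

The two bounds agree when $\Gamma$ is torsion-free. For example, $\J{\Z^k}{m+1}$ is generically $\J\Z n$-ergodic if and only if $n\leq mk$. The next corollary answers \cite[Question 1.8(2)]{Sha26}.

\begin{cor}\label{cor;hierarchies}
Let $\Gamma,\Delta$ be countably infinite groups. If $\ell^*_\Delta(\Gamma)<\infty$, then each $\J\Gamma\alpha$ is Borel reducible to some $\J\Delta\beta$. Otherwise $\J\Gamma3$ is generically $\J\Delta\beta$-ergodic, and so not Borel reducible to $\J\Delta\beta$, for every $\beta<\omega_1$.
\end{cor}

\subsection{Borel reducibility between the $\Gamma$-jumps}

Clemens and Coskey ask when $E^{[\Gamma]}\leq_BE^{[\Delta]}$ \cite[Question 1]{CC22}. They show that it suffices for $\Gamma$ to be a section of $\Delta$. For $E_0$ and $E_\infty$, Shani's theorem shows that this is necessary up to a finite kernel. The answer for these two relations lies strictly between the two conditions.

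\begin{thm}\label{thm;reducibility}
For countable groups $\Gamma,\Delta$ the following are equivalent:
\begin{enumerate}
\item there are $H\trianglelefteq D\leq\Delta$ and a finite $N\trianglelefteq\Gamma$ with $\Gamma/N\cong D/H$, such that $N$ is trivial, or $[\Delta:D]=\infty$, or $\Gamma$ is finitely generated;
\item $E_0^{[\Gamma]}\leq_BE_0^{[\Delta]}$;
\item $E_\infty^{[\Gamma]}\leq_BE_\infty^{[\Delta]}$;
\item $E_0^{[\Gamma]}\leq_BE_\infty^{[\Delta]}$.
\end{enumerate}
\end{thm}

Thus $E_\infty^{[\Z\times\Z_2]}\leq_BE_\infty^{[\Z]}$, while $E_\infty^{[\Q\times\Z_2]}\not\leq_BE_\infty^{[\Q]}$. For $\Delta=\Z_3^{<\omega}$ and $\Gamma=\Z_2\times\Delta$ we get $\J\Gamma2\leq_B\J\Delta2$ although $\ell^*_\Delta(\Gamma)=\infty$. So the index $3$ in Corollary~\ref{cor;hierarchies} is optimal.

\subsection{Actions of wreath products}

The following answers \cite[Question 1.8(1)]{Sha26}. Here $\Gamma\wr\Gamma=\Gamma^\Gamma\rtimes\Gamma$.

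\begin{thm}\label{thm;wreath}
For countably infinite groups $\Gamma,\Delta$ the following are equivalent:
\begin{enumerate}
\item $\ell_\Delta(\Gamma)>1$;
\item $\Gamma\wr\Gamma$ has a continuous action on a Polish space, with no comeager orbit, whose orbit relation is generically $F$-ergodic for every $F$ induced by a Borel action of $\Delta\wr\Delta$.
\end{enumerate}
\end{thm}

\subsection{Properness}

The $\Gamma$-jump is \textbf{proper} if $E^{[\Gamma]}\not\leq_BE$ for every Borel $E$ with at least two classes. By \cite[Theorems 1 and 3]{CC22}, it is proper if $\Z$ or some $\Z_p^{<\omega}$, $p$ prime, is a section of $\Gamma$, and it is not proper if $\Gamma$ has no infinite descending chain of subgroups. The group $\bigoplus_{p\text{ prime}}\Z_p$ satisfies neither hypothesis, and this case is listed as open in \cite{Sha26}.

\begin{thm}\label{thm;proper}
Let $\Gamma$ be a countably infinite locally finite group. The $\Gamma$-jump is proper if and only if $\Gamma$ contains $\Z_p^{<\omega}$ for some prime $p$. If $\Gamma$ has no such subgroup, then $\J\Gamma\alpha\leq_B\J\Gamma{\omega\cdot2}$ for all $\alpha<\omega_1$.
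\end{thm}

\begin{remark}
Properness is now decided for all countable groups except torsion groups which are not locally finite. Unlike strong ergodicity, reducibility between individual higher iterates is not completely determined here. For instance, let $\Delta$ be infinite and $\ell=\ell_\Delta(\Gamma)<\infty$. By Theorem~\ref{thm;main} and Fact~\ref{fact;CC}, the least $n$ with $E_\infty^{[\Gamma]}\leq_B\J\Delta n(E_\infty)$ is $\ell$ or $\ell+1$. Theorem~\ref{thm;reducibility} decides between these when $\ell=1$, and shows that both occur.
\end{remark}

The ergodicity results come from the cocycle superrigidity theorem in Section~\ref{sec;cocycles}. Its statement is modeled on Popa's theorem \cite{Pop07}, but its proof is elementary. The underlying idea, to find a finite support and then shift it off itself, comes from the symmetric model arguments of \cite{Sha19}. We apply it to cocycles, for all permutation groups at once, which allows an induction along subnormal series.

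\section{Preliminaries}

We call a set or a map \textbf{measurable} if it is measurable for the smallest $\sigma$-algebra containing the Borel sets and closed under the Suslin operation. Analytic sets are measurable. Measurable sets have the Baire property and are universally measurable. Measurable maps are closed under composition, and measurable sets are closed under the category quantifiers. See \cite[\S29]{Kec95} and \cite{Vau74}. For category, ``Fubini'' refers to the Kuratowski--Ulam theorem.

\begin{fact}[{\cite[Section 2]{CC22}}]\label{fact;CC}
Let $S$ be a Borel equivalence relation. The $\Delta$-jump is monotone for $\leq_B$, and $S\leq_BS^{[\Delta]}$. If $Q$ is a section of $\Delta$ then $S^{[Q]}\leq_BS^{[\Delta]}$. If $\Delta$ is infinite then $S^\omega\leq_BS^{[\Delta]}$.
\end{fact}

Hyperfinite relations are Borel reducible to $E_0$. They are closed under finite products, countable disjoint unions and finite index extensions (see \cite[Section 1]{JKL02}). For infinite $\Delta$ the relation $\J\Delta1$ is countable and not smooth, so $E_0\leq_B\J\Delta1\leq_BE_\infty$.

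When we say that a countable group $Q$ \textbf{acts on $Y/R$}, we require each $q\in Q$ to be induced by a Borel map $y\mapsto qy$ on $Y$. We then write $QR$ for the relation $\exists q\,(qy\mathrel Ry')$. For example, $S^{[\Delta]}=\Delta S^\Delta$.

A group $P$ acting on a countable set $I$ acts on $X^I$ by $(px)(i)=x(p^{-1}i)$. As in \cite{CC22,AP21}, let $E^{[P,I]}$ be the relation $\exists p\in P\,(px\mathrel{E^I}y)$. Then $\J\Gamma m(E)=E^{[\Gamma^{\wr m},\Gamma^m]}$. The next lemma generalizes the argument of \cite[Lemma 2.6]{CC22}.

\begin{lem}\label{lem;induce}
Suppose that a section $Q$ of $\Delta$ acts on $Y/R$, and $f$ is a Borel homomorphism from $R$ to a Borel relation $S$. There is a Borel homomorphism $\tilde f$ from $QR$ to $S^{[\Delta]}$ such that:
\begin{enumerate}
\item the $\tilde f$-preimage of any class is covered by countably many $f$-preimages of classes;
\item if $f$ is a reduction, so is $\tilde f$.
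\end{enumerate}
Consequently, if $P_0,\dots,P_n$ is a $\Delta$-series in a closed group $P$ of permutations of $I$, any Borel homomorphism from $E^{[P_n,I]}$ to $S$ gives one from $E^{[P,I]}$ to $\J\Delta n(S)$ satisfying (1) and (2).
\end{lem}
\begin{proof}
By Fact~\ref{fact;CC} we may take $\Delta=Q$. Put $\tilde f(y)(q)=f(q^{-1}y)$. If $py\mathrel Ry'$ then $p\tilde f(y)\mathrel{S^Q}\tilde f(y')$. If $\tilde f(y)\mathrel{S^{[Q]}}\tilde f(y')$ then $f(y')\mathrel Sf(qy)$ for some $q$, which gives (1) and (2). For the last statement, iterate using $E^{[P_i,I]}=(P_i/P_{i+1})E^{[P_{i+1},I]}$.
\end{proof}

We need the following form of generic hyperfiniteness. The proof is that of \cite[Theorem 12.1]{KM04}.

\begin{lem}\label{lem;hyperfinite}
Let $R$ be a countable Borel equivalence relation on $Z$, and $\theta\colon Y\to Z$ a Borel map on a Polish space. There is a Borel homomorphism from $R$ to $E_0$ which is a reduction on a set $Z_0$ with $\theta^{-1}(Z_0)$ comeager.
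\end{lem}
\begin{proof}
Write $R$ as the union of the graphs of Borel involutions $\iota_k$, and fix a Borel linear order on $Z$. For $a\in\omega^\omega$ let $R^a_0$ be equality. Obtain $R^a_{j+1}$ from $R^a_j$ by merging two classes whenever $\iota_{a(j)}$ exchanges their least elements. Then $R^a=\bigcup_jR^a_j$ is hyperfinite. If $z\mathrel Rz'$, the set of $a$ with $z\mathrel{R^a}z'$ is open and dense. By Fubini there is $a$ such that the $R$-invariant Borel set $Z_0=\{z:[z]_{R^a}=[z]_R\}$ has comeager preimage. Reduce $R\rest Z_0$ to $E_0$, and extend the map by a constant.
\end{proof}

\begin{lem}[Folklore]\label{lem;nonsingular}
An ergodic countable Borel equivalence relation $E$ contains an ergodic one which is induced by a countable group of Borel automorphisms preserving the small sets.
\end{lem}
\begin{proof}
Fix a countable group of Borel automorphisms inducing $E$. By the countable chain condition, each of its elements $g$ has a small Borel set $N_g$ with $gN_g$ largest possible modulo small sets. Let $X_0=X\setminus\bigcup_gN_g$. Small subsets of $X_0$ have small saturations. The union of $E\rest X_0$ with equality is ergodic, and the Feldman--Moore theorem gives the required group.
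\end{proof}

\section{Cocycle superrigidity}\label{sec;cocycles}

In this section $E$ is an ergodic relation on $X$, induced by a countable group $\Lambda$ of Borel automorphisms preserving the small sets, and $P$ is a closed group of permutations of a countable set $I$.

The relation $E^{[P,I]}$ is induced by the natural Borel action of the Polish group $G=\Lambda^I\rtimes P$. For finite $s\subset I$, let $P_{(s)}$ be the pointwise stabilizer of $s$ and $G_s=\Lambda^{I\setminus s}\rtimes P_{(s)}$. The open subgroups $G_s$ form a basis at the identity, and $G_s$ commutes with $\Lambda^s$. For $I'\subset I$ let $L_{I'}=\bigoplus_{I'}\Lambda$, and let $L=L_I$. The subgroup $L\rtimes P$ is dense in $G$, and its elements preserve the small sets.

By Fubini and the zero-one law, $L_{I'}$ acts ergodically on $X^{I'}$. Another use of Fubini gives the following.

\begin{fact}\label{fact;01}
If a measurable map $h$ from $X^I$ to a Polish space satisfies $h(gx)=h(x)$ a.e.\ for each $g\in L_{I'}$, then $h(x)$ agrees a.e.\ with a Borel function of $x\rest(I\setminus I')$.
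\end{fact}

Let $Z\subset X^I$ be large, measurable and $G$-invariant, and let $Q$ be a countable group. A \textbf{cocycle} is a map $c\colon G\times Z\to Q$ with $c(gh,x)=c(g,hx)c(h,x)$ everywhere. For $b\colon Z\to Q$, the map $c^b(g,x)=b(gx)c(g,x)b(x)^{-1}$ is again a cocycle.

The first lemma plays the role of the finite supports in \cite{Sha19}, and is related to Hjorth's orbit continuity arguments \cite{Hjo00}. Baire category is used only in the group, so the lemma applies to measure as well.

\begin{lem}\label{lem;support}
\begin{enumerate}
\item Let $f\colon Z\to Y$ be a measurable homomorphism from $E^{[P,I]}$ to a countable Borel relation $R$. There are a finite $s\subset I$ and a Borel $\varphi\colon X^s\to Y$ with $f(x)\mathrel R\varphi(x\rest s)$ a.e.
\item Let $c\colon G\times Z\to Q$ be a measurable cocycle. There are a finite $s\subset I$, a large measurable $G_s$-invariant $A\subset Z$ and a measurable $a\colon Z\to Q$ with $c^a=1$ on $G_s\times A$.
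\end{enumerate}
\end{lem}
\begin{proof}
Let $u(g,x)$ be $f(gx)$ in case (1) and $c(g,x)$ in case (2). Let $A_s$ be the set of $x\in Z$ for which $u(\cdot,x)$ is constant on a comeager subset of $G_s$, and let $a_s(x)$ be this constant. Both $A_s$ and $a_s$ are measurable.

Note that $u(gh,x)$ equals $u(g,hx)$ in case (1) and $u(g,hx)c(h,x)$ in case (2). So $hx\in A_s$ if and only if $u(\cdot,x)$ is constant on a comeager subset of $G_sh$. In particular $A_s$ is $G_s$-invariant, and for $h\in G_s$ and $x\in A_s$ we have, respectively,
\begin{equation}\label{eq;support}
a_s(hx)=a_s(x),\qquad\qquad a_s(hx)c(h,x)=a_s(x).
\end{equation}

Each $u(\cdot,x)$ is Baire measurable with countable range. It is therefore constant on a comeager subset of some $G_sh$, where $h$ can be taken from a fixed countable dense subset of $L\rtimes P$. The corresponding sets $h^{-1}A_s$ cover $Z$, so some $A_s$ is not small. Then $A=\Lambda^sA_s$ is $L$-invariant, hence large.

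Enumerate $\Lambda^s$, and for $x\in A$ let $\lambda_x$ be its first element with $\lambda_xx\in A_s$. Since $\Lambda^s$ commutes with $G_s$, both $A$ and $x\mapsto\lambda_x$ are $G_s$-invariant. Put $a(x)=a_s(\lambda_xx)$ in case (1) and $a(x)=a_s(\lambda_xx)c(\lambda_x,x)$ in case (2), and let $a$ be constant off $A$. Then $a$ satisfies \eqref{eq;support} on $A$. This proves (2), and (1) follows from Fact~\ref{fact;01}.
\end{proof}

Recall Neumann's lemma \cite{Neu76}: if $P$ has no finite orbits, then for each finite $s\subset I$ there is $p\in P$ with $ps\cap s=\emptyset$. For $\Gamma$-jumps the following corollary is in \cite{CC22,Sha19}.

\begin{cor}\label{cor;countable}
If $P$ has no finite orbits, every measurable homomorphism $f$ from $E^{[P,I]}$ to a countable Borel relation $R$ is trivial.
\end{cor}
\begin{proof}
Take $s,\varphi$ from Lemma~\ref{lem;support}, and $p$ from Neumann's lemma. For a.e.\ $x$ the points $\varphi(x\rest s)$, $f(x)$, $f(px)$ and $\varphi((px)\rest s)$ are $R$-related. The first and the last depend on disjoint sets of coordinates, so by Fubini $\varphi(x\rest s)$ lies a.e.\ in one class.
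\end{proof}

\begin{thm}\label{thm;superrigidity}
Suppose that $P$ has no finite orbits and $c\colon G\times Z\to Q$ is a measurable cocycle. There are a continuous homomorphism $\rho\colon G\to Q$ which is trivial on $\Lambda^I$, a large measurable $G$-invariant $Z'\subset Z$, and a measurable $b$ such that $c^b(g,x)=\rho(g)$ for all $g\in G$ and $x\in Z'$.
\end{thm}
\begin{proof}
We may freely replace $c$ by $c^b$ for measurable $b$. By Lemma~\ref{lem;support}, assume that $c=1$ on $G_s\times A$, with $A$ large.

First we make $c$ trivial on $\Lambda^s$. Let $\lambda\in\Lambda^s$. It commutes with each $g\in L_{I\setminus s}$, so $c(\lambda,gx)=c(\lambda,x)$ a.e. Hence $c(\lambda,x)=c_\lambda(x\rest s)$ a.e., for a Borel function $c_\lambda$. Fix $p\in P$ with $ps\cap s=\emptyset$, and put $e(x)=c(p,x)$, with $e=1$ off $Z$. Since $p\lambda p^{-1}\in G_s$, for a.e.\ $x$ we have
\[
e(\lambda x)c(\lambda,x)=c(p\lambda,x)=c(p\lambda p^{-1},px)c(p,x)=e(x).
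\]
By Fubini there is $z\in X^{I\setminus s}$ such that $e(\lambda v,z)c_\lambda(v)=e(v,z)$ for all $\lambda\in\Lambda^s$ and a.e.\ $v\in X^s$. Let $b(x)=e(x\rest s,z)$. Then $c^b(\lambda,\cdot)=1$ a.e.\ for $\lambda\in\Lambda^s$. As $b$ is $G_s$-invariant, still $c^b=1$ on $G_s\times A$. Replace $c$ by $c^b$.

Now $c(g,\cdot)=1$ a.e.\ for each $g\in L$. For $h\in L\rtimes P$ and $g\in L$ we get
\[
c(h,gx)=c(hg,x)=c(hgh^{-1},hx)c(h,x)=c(h,x)\quad\text{a.e.}
\]
So $c(h,\cdot)$ is a.e.\ equal to a constant $\rho(h)$. The map $\rho$ is a homomorphism on $L\rtimes P$, trivial on $L$ and on $P_{(s)}$. It therefore comes from a continuous homomorphism on $P$, and we extend it to $G$ through the projection $G\to P$.

It remains to remove the exceptional sets. Fix a countable $\Theta\subset L\rtimes P$ with $G=\Theta G_s$. Let $C\subset A$ be a large Borel set on which $c(d^{-1},\cdot)=\rho(d)^{-1}$ for all $d\in\Theta$. Suppose that $x,gx\in C$, and write $g=dh$ with $d\in\Theta$ and $h\in G_s$. Then
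\[
c(g,x)=c(d,hx)=c(d^{-1},gx)^{-1}=\rho(d)=\rho(g).
\]
For $y$ in the analytic set $Z'=GC$, put $b(y)=\rho(g)^{-1}c(g,y)$, where $g$ satisfies $gy\in C$. By the last display this does not depend on $g$. By Jankov--von Neumann uniformization $b$ is measurable. Computing $b(hy)$ with $gh^{-1}$ gives $b(hy)c(h,y)=\rho(h)b(y)$ for every $h\in G$.
\end{proof}

\begin{prop}\label{prop;descent}
Suppose that $P$ has no finite orbits, $R$ is an analytic equivalence relation on $Y$, and a countable group $\Delta$ acts on $Y/R$. Let $f$ be a measurable homomorphism from $E^{[P,I]}$ to $\Delta R$. There are $H\trianglelefteq D\leq\Delta$, a continuous epimorphism $\rho\colon P\to D/H$, a large measurable $G$-invariant set $Z$ and a measurable map $f'$ such that, for $x\in Z$:
\begin{enumerate}
\item $f'(x)\mathrel{\Delta R}f(x)$, and $[f'(x)]_R$ has stabilizer $H$;
\item if $y\mathrel{E^I}px$ with $p\in P$, then $[f'(y)]_R=\rho(p)[f'(x)]_R$.
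\end{enumerate}
Taking $f'$ constant off $Z$, it is a homomorphism from $E^{[\ker\rho,I]}$ to $R$.
\end{prop}
\begin{proof}
The map sending $x$ to the stabilizer of $[f(x)]_R$ is a measurable homomorphism to conjugacy of subgroups of $\Delta$, a countable Borel relation. By Corollary~\ref{cor;countable}, on a large invariant set these stabilizers are conjugate to a single $H$. After translating $f(x)$ by a measurably chosen element of $\Delta$, they are equal to $H$.

On this set, any $\delta$ with $[f(gx)]_R=\delta[f(x)]_R$ normalizes $H$ and is unique modulo $H$. So $c(g,x)=\delta H$ is a measurable cocycle into $N_\Delta(H)/H$. Take $\rho$ and $b$ from Theorem~\ref{thm;superrigidity}. Let $D/H$ be the image of $\rho$, and let $f'(x)$ be the translate of $f(x)$ by a fixed representative of the coset $b(x)$.
\end{proof}

\section{Strong ergodicity for iterated jumps}

\begin{thm}\label{thm;P}
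Let $E$ be a properly ergodic countable Borel equivalence relation, $P$ a closed group of permutations of a countable set $I$, $\Delta$ a countable group and $\alpha<\omega_1$.
\begin{enumerate}
\item If $d_\Delta(P)>\alpha$, every measurable homomorphism from $E^{[P,I]}$ to $\J\Delta\alpha(E_\infty^\omega)$ is trivial.
\item If $d_\Delta(P)\leq\alpha$, there is a Borel homomorphism from $E^{[P,I]}$ to $\J\Delta\alpha(E_\infty)$ under which every class has small preimage. For category, $E_\infty$ can be replaced by $E_0$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Shrinking $E$ by Lemma~\ref{lem;nonsingular}, we are in the setting of Section~\ref{sec;cocycles}. We use induction on $\alpha$, for all $P$ at once. Since $d_\Delta(P)>0$, $P$ has no finite orbits. For $\alpha=0$, apply Corollary~\ref{cor;countable} to each coordinate.

For $\alpha>0$ the target is $\Delta S^\Delta$, where $S$ is a disjoint union of one or more of the relations $\J\Delta\beta(E_\infty^\omega)$, $\beta<\alpha$. Given a homomorphism $f$, take $\rho$ and $f'$ from Proposition~\ref{prop;descent}, and let $K=\ker\rho$. Then $d_\Delta(P)\leq d_\Delta(K)+1$, so $d_\Delta(K)>\beta$ for all $\beta<\alpha$. Each coordinate of $f'$ is a homomorphism from $E^{[K,I]}$ to $S$. By Fact~\ref{fact;01} it maps a large invariant set into one summand, so by the inductive hypothesis it is trivial. Thus $f'$ maps a large set into one $S^\Delta$-class, and $f$ is trivial.

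(2) Take a $\Delta$-series of length $n\leq\alpha$ such that $P_n$ has a finite orbit $O$. The map $x\mapsto x\rest O$ is a homomorphism from $E^{[P_n,I]}$ to the countable Borel relation $E^{[P_n,O]}$, and preimages of classes are small. Compose it with a reduction to $E_\infty$, or, for category, with the map from Lemma~\ref{lem;hyperfinite}. Now apply Lemma~\ref{lem;induce}.
\end{proof}

\begin{lem}\label{lem;finite}
Let $N$ be a finite subgroup of a countable group $\Gamma$, acting by left translation, and let $E$ be $E_0$ or $E_\infty$. Then $E^{[N,\Gamma]}\leq_BE^\omega$.
\end{lem}
\begin{proof}
Write $\Gamma$ as an increasing union of finite $N$-invariant sets $O_j$. If $x\rest O_j$ and $y\rest O_j$ are $E^{[N,O_j]}$-related for all $j$, then one element of $N$ witnesses this for infinitely many $j$, so $x\mathrel{E^{[N,\Gamma]}}y$. Thus $E^{[N,\Gamma]}\leq_B\prod_jE^{[N,O_j]}$. Each factor is countable, and is hyperfinite if $E=E_0$.
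\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm;main}]
For $\Gamma$ acting on itself, $d_\Delta(\Gamma)=\ell_\Delta(\Gamma)$. Theorem~\ref{thm;P} gives (1)$\Rightarrow$(2) and (3)$\Rightarrow$(1). Each of (2) and (4) implies (3), as $E^{[\Gamma]}$ has small classes. Lemmas~\ref{lem;finite} and~\ref{lem;induce} give (1)$\Rightarrow$(4), since $E\leq_BE_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm;all}]
Let $W_m=\Gamma^{\wr m}$, $d_m=d_\Delta(W_m)$ and $S=\J\Gamma\lambda$, so that $\J\Gamma\alpha=S^{[W_m,\Gamma^m]}$.

The domain of $S$ has the form $Y^\Gamma$, and $S$ contains the orbit relation $E$ of the shift, which is properly ergodic for category. Hence $\J\Gamma\alpha$ contains $E^{[W_m,\Gamma^m]}$. Also, $\J\Delta\beta$ is reducible to $\J\Delta{\beta-1}(E_\infty)$ for finite $\beta$, and to $\J\Delta\beta(E_\infty)$ in general. If $\beta\leq d_m$, ergodicity therefore follows from Theorem~\ref{thm;P}(1).

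Suppose that $\beta>d_m$. There is a continuous open homomorphism $\pi\colon Y^\Gamma\to2^\Gamma$ from $S$ to $\J\Gamma1$. For $\lambda=1$ it is the identity, and for limit $\lambda$ it records which coordinates lie in the first summand of $Y$. Theorem~\ref{thm;P}(2) gives a homomorphism from $(\J\Gamma1)^{[W_m,\Gamma^m]}$ to $\J\Delta{d_m}(E_0)\leq_B\J\Delta\beta$, with meager preimages of classes. Precomposing with $\pi$ in each coordinate gives a nontrivial homomorphism from $\J\Gamma\alpha$ to $\J\Delta\beta$.

We turn to the estimates. Write $\ell=\ell_\Delta(\Gamma)$ and $\ell^*=\ell^*_\Delta(\Gamma)$. Clearly $d_0=0$ and $d_1=\ell$. We claim that
\begin{equation}\label{eq;d}
\ell+d_m\leq d_{m+1}\leq\ell^*+d_m.
\end{equation}
For the upper bound, pull back a series of length $\ell^*$ in $\Gamma$ to reach the base group $B=W_m^\Gamma$. Then pull back a series in $W_m$ along one coordinate.

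For the lower bound, let $P_0,\dots,P_n$ be a $\Delta$-series in $W_{m+1}$ such that the $P_n$-orbit of some $(\gamma,v)\in\Gamma\times\Gamma^m$ is finite. The images of the $P_i$ in $\Gamma$ form a $\Delta$-series ending in a finite group. Let $j$ be least such that $P_j$ has finite image, so $j\geq\ell$. We check by induction that $B\leq P_i$ for $i\leq j$. Suppose that $B\leq P_i$ and $i<j$. The open group $P_{i+1}$ contains $W_m^{\Gamma\setminus s}$ for some finite $s$. The image of $P_i$ is infinite, so some $p\in P_i$ moves $s$ off itself. By normality $P_{i+1}$ contains $W_m^{\Gamma\setminus ps}$, and hence all of $B$. Now intersect $P_j,\dots,P_n$ with the copy of $W_m$ at the coordinate $\gamma$. The result is a $\Delta$-series in $W_m$ whose last term has a finite orbit. So $n-j\geq d_m$, which proves \eqref{eq;d}.

It remains to show that $d_2=\infty$ when $\ell<\infty=\ell^*$. Let $K$ be a finite group of least order which ends a $\Delta$-series in $\Gamma$. Then $K\neq1$, and no nontrivial quotient of $K$ is a section of $\Delta$. It follows that each term of any $\Delta$-series in $W_2$ contains all conjugates of $K\leq\Gamma\leq W_2$. So it contains $bkb^{-1}k^{-1}$ for all $b\in\Gamma^\Gamma$ and $k\in K$. If $k\neq1$ and $b$ is supported on $\{\gamma\}$, this commutator lies in $\Gamma^\Gamma$ and has $\gamma$-coordinate $b(\gamma)$. Thus each $\{\gamma\}\times\Gamma$ is contained in a single orbit of the term, and no orbit is finite.
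\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor;hierarchies}]
If $\ell^*_\Delta(\Gamma)=n<\infty$, then for every Borel $S$, Lemma~\ref{lem;induce} and Fact~\ref{fact;CC} give
\[
S^{[\Gamma]}\leq_B\J\Delta n(S^\Gamma)\leq_B\J\Delta{n+1}(S).
\]
The first statement follows by induction on $\alpha$. The second follows from Theorem~\ref{thm;all} with $\lambda=1$ and $m=2$.
\end{proof}

\section{Borel reducibility between the $\Gamma$-jumps}

We prove Theorem~\ref{thm;reducibility}. Each of (2) and (3) implies (4), so the following two propositions suffice.

\begin{prop}
If condition (1) of Theorem~\ref{thm;reducibility} holds and $E$ is $E_0$ or $E_\infty$, then $E^{[\Gamma]}\leq_BE^{[\Delta]}$.
\end{prop}
\begin{proof}
For trivial $N$ this is Fact~\ref{fact;CC}.

\textbf{Case 1:} $[\Delta:D]=\infty$. By Lemmas~\ref{lem;finite} and~\ref{lem;induce}, $E^{[\Gamma]}\leq_B(E^\omega)^{[D]}$. Let $D\tau_j$, $j<\omega$, be the right cosets other than $D$. Fix a point $a$ and a Borel reduction $h$ of $E$ to itself whose image avoids $[a]_E$. Send $x\in(X^\omega)^D$ to the point $y\in X^\Delta$ given by
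\[
y(\delta)=a,\qquad y(\delta\tau_j)=h(x(\delta)(j))\qquad(\delta\in D).
\]
This map is $D$-equivariant and reduces $(E^\omega)^D$ to $E^\Delta$. A shift witnessing that two points of its image are $E^{[\Delta]}$-related must preserve the set $D$, so it belongs to $D$. Hence $(E^\omega)^{[D]}\leq_BE^{[\Delta]}$.

\textbf{Case 2:} $\Gamma$ is finitely generated. Fix a finite symmetric generating set $B$ with $1\in B=NB$. Let $B_r$ be the set of products of $r$ elements of $B$. For $r\geq1$, each $\gamma B_r$ is invariant under left translation by $N$.

For $x\in X^\Gamma$ let $\bar x\in(X/E)^\Gamma$ be its sequence of classes. Let $r(x)$ be the least $r\geq1$ such that every element of $N$ fixing $\bar x\rest B_r$ fixes $\bar x$. It exists because $N$ is finite, and it is Borel and $E^{[N,\Gamma]}$-invariant. So $f(x)=(r(x),x\rest B_{r(x)+1})$ is a homomorphism from $E^{[N,\Gamma]}$ to
\[
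R=\bigoplus_rE^{[N,B_{r+1}]}\leq_BE.
\]
As in Lemma~\ref{lem;induce}, the formula $\tilde f(x)(\gamma N)=f(\gamma^{-1}x)$, for fixed coset representatives $\gamma$, defines a homomorphism from $E^{[\Gamma]}$ to $R^{[\Gamma/N]}\leq_BE^{[\Delta]}$. We show that it is a reduction.

Suppose that $\tilde f(x)$ and $\tilde f(y)$ are related. After shifting $y$ we have $f(\gamma^{-1}x)\mathrel Rf(\gamma^{-1}y)$ for all $\gamma\in\Gamma$. Put $r_\gamma=r(\gamma^{-1}x)$. As $N$ is normal, there is $\nu_\gamma\in N$ with $\nu_\gamma\bar x=\bar y$ on $\gamma B_{r_\gamma+1}$, and every element of $N$ fixing $\bar x\rest\gamma B_{r_\gamma}$ fixes $\bar x$. Let $\gamma^{-1}\gamma'\in B$, where without loss of generality $r_\gamma\leq r_{\gamma'}$. Then $\gamma B_{r_\gamma}\subset\gamma'B_{r_{\gamma'}+1}$. So $\nu_\gamma\bar x$ and $\nu_{\gamma'}\bar x$ agree on $\gamma B_{r_\gamma}$, and hence everywhere. The Cayley graph is connected, so $\nu_\gamma\bar x$ does not depend on $\gamma$. It agrees with $\bar y$ at each $\gamma$, and therefore $x\mathrel{E^{[\Gamma]}}y$.
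\end{proof}

\begin{prop}
If $E_0^{[\Gamma]}\leq_BE_\infty^{[\Delta]}$, then condition (1) of Theorem~\ref{thm;reducibility} holds.
\end{prop}
\begin{proof}
If $\Gamma$ is finite take $N=\Gamma$. Otherwise apply Proposition~\ref{prop;descent}, for category, to a reduction $f$, with $R=E_\infty^\Delta$. We get $H,D,\rho,Z$ and $f'$. Let $N=\ker\rho$. If $N$ were infinite, Corollary~\ref{cor;countable} would make each coordinate of $f'$ trivial. Then $f$ would be trivial, which is impossible as $E_0^{[\Gamma]}$ has meager classes. So $N$ is finite.

Suppose for a contradiction that $N\neq1$, that $\Gamma$ is not finitely generated, and that $\Delta=DT$ for a finite set $T$. Lemma~\ref{lem;support}(1), for the trivial permutation group, gives a finite $s\subset\Gamma$ and Borel maps $\varphi_\tau$ with $f'(x)(\tau)\mathrel{E_\infty}\varphi_\tau(x\rest s)$ a.e., for $\tau\in T$. By the equivariance of $f'$, for all $x$ in a comeager set $C\subset Z$,
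\begin{equation}\label{eq;local}
f'(x)(\delta\tau)\mathrel{E_\infty}\varphi_\tau\big((\gamma^{-1}x)\rest s\big)\qquad\text{whenever }\rho(\gamma)=\delta H\text{ and }\tau\in T.
\end{equation}
The right side depends only on $x\rest\gamma s$.

Let $\Gamma_0$ be the subgroup generated by $s$ and $N$. It is proper. Fix $\nu\in N\setminus\{1\}$, and let $x^*$ agree with $\nu x$ on $\Gamma_0$ and with $x$ elsewhere. The map $x\mapsto x^*$ comes from a permutation of $\Gamma$ which is not a left translation. Choose $x$ with pairwise $E_0$-inequivalent coordinates such that $x,\nu x,x^*\in C$. Then $x$ and $x^*$ are not $E_0^{[\Gamma]}$-related.

Each $\gamma s$ is contained in $\Gamma_0$ or disjoint from it, so on this set $x^*$ agrees with $\nu x$ or with $x$. As $f'(\nu x)\mathrel{E_\infty^\Delta}f'(x)$, \eqref{eq;local} gives $f'(x^*)\mathrel{E_\infty^\Delta}f'(x)$. Thus $f(x^*)\mathrel{E_\infty^{[\Delta]}}f(x)$, a contradiction.
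\end{proof}

\section{Actions of wreath products}

For a group $T$ acting on $Y$, write $E_T$ for the orbit relation. The part of the next proof concerning $\Delta^\Delta$ is a variant of a theorem of Allison and Panagiotopoulos on TSI groups \cite{AP21}.

\begin{prop}\label{prop;wreath}
Let $E$ and $P$ be as in Theorem~\ref{thm;P}, with $d_\Delta(P)>1$. Then $E^{[P,I]}$ is $F$-ergodic for every $F$ induced by a Borel action of $\Delta\wr\Delta$.
\end{prop}
\begin{proof}
Shrink $E$ by Lemma~\ref{lem;nonsingular}. By \cite{BK96} we may assume that the action is continuous on a Polish space $Y$. Let $T=\Delta^\Delta$, so that $F=\Delta E_T$. Given a Borel homomorphism $f$, Proposition~\ref{prop;descent} gives an open $K\leq P$ with $d_\Delta(K)>0$ and a homomorphism $f_0$ from $E^{[K,I]}$ to $E_T$ with $f_0(x)\mathrel Ff(x)$ a.e.

Let $T=T_0\geq T_1\geq\cdots$ be the kernels of the projections to an exhausting sequence of finite sets of coordinates. Then $E_T=(T/T_n)E_{T_n}$. Since $K$ has no finite orbits, Proposition~\ref{prop;descent} gives measurable homomorphisms $f_n$ from $E^I$ to $E_{T_n}$ with $f_n(x)\in Tf_0(x)$ a.e.

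We make these coherent by recursion on $n$. The set of cosets $tT_n$ with $tf_{n+1}(x)\in T_nf_n(x)$ is an $E^I$-invariant function of $x$, and is a.e.\ nonempty. By Fact~\ref{fact;01} a single $t$ works a.e. Replace $f_{n+1}$ by $tf_{n+1}$, which is still a homomorphism to $E_{T_{n+1}}$ by normality.

Now on a large $E^I$-invariant set we have $f_{n+1}(x)=t_nf_n(x)$ for all $n$, with $t_n\in T_n$ depending on $x$. The products $t_k\cdots t_n$ converge in $T_n$ as $k\to\infty$. So $f_\infty(x)=\lim_nf_n(x)$ exists and lies in $T_nf_n(x)$ for all $n$. If $x\mathrel{E^I}y$ then $f_\infty(y)\in T_nf_\infty(x)$ for all $n$, so $f_\infty(y)=f_\infty(x)$ by continuity of the action. By Fact~\ref{fact;01} the measurable map $f_\infty$ is a.e.\ constant, and $f$ is trivial.
\end{proof}

\begin{remark}
For infinite $\Gamma$ we have $d_\Gamma(\Gamma^{\wr2})=2$. So $\J\Gamma3$ is not Borel reducible to any orbit relation of $\Gamma\wr\Gamma$, which gives a negative answer to \cite[Question 1.10]{Sha26}. Obstructions of this kind also come from the theory of $\alpha$-balanced groups \cite{AP24}.
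\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm;wreath}]
If (1) holds, Proposition~\ref{prop;wreath} shows that the action inducing $\J\Gamma2$ witnesses (2).

Suppose that $N\trianglelefteq\Gamma$ is finite and $\Gamma/N$ is a section of $\Delta$. Let $\Gamma\wr\Gamma$ act continuously on $Y$ with no comeager orbit. We find a nontrivial homomorphism to $\J\Delta2$, which is induced by $\Delta\wr\Delta$. If some orbit is nonmeager, its characteristic function gives one. So assume that all orbits are meager.

The group $T=\Gamma^\Gamma\rtimes N$ has a basis of open normal subgroups $T_n=\Gamma^{\Gamma\setminus O_n}$, with $O_n$ finite and $N$-invariant. We map $E_T$ to a countable relation, in the spirit of \cite{All20}. The map $\theta_n(y)=\overline{T_ny}$ is Borel and $T$-equivariant into the standard Borel space of $T_n$-invariant closed sets. There $T$ acts through the countable group $T/T_n$.

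For each $y$, the orbit $Ty$ is covered by countably many closed nowhere dense sets. By the Baire category theorem in $T$, one of them contains a set $tT_ny$, so $\theta_n(y)$ is nowhere dense. Fix $n$ such that the set $M$ of $y$ with $\theta_n(y)$ nowhere dense is nonmeager. Since $y\in\theta_n(y)$, the $\theta_n$-preimage of each $T/T_n$-orbit meets $M$ in a meager set.

By Lemma~\ref{lem;hyperfinite} there is a Borel homomorphism from $E_T$ to $E_0$ under which preimages of classes again meet $M$ in meager sets. As $(\Gamma\wr\Gamma)/T\cong\Gamma/N$, Lemma~\ref{lem;induce} gives such a homomorphism from $E_{\Gamma\wr\Gamma}$ to $E_0^{[\Delta]}\leq_B\J\Delta2$. It is nontrivial.
\end{proof}

\section{Properness for locally finite groups}

If $\Gamma$ contains some $\Z_p^{<\omega}$, its jump is proper by \cite[Theorem 1]{CC22}. For the rest of Theorem~\ref{thm;proper}, fix a countably infinite locally finite $\Gamma$ with no infinite elementary abelian subgroup, and write $J_\alpha=\J\Gamma\alpha$. We need the following property, which is close to Solecki's $p$-compactness \cite{Sol95}.

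\begin{lem}\label{lem;compact}
Let $q$ be prime, $M\leq\Gamma^q\rtimes\Z_q$, and let $H_0\geq H_1\geq\cdots$ be normal subgroups of $M$. If each $H_n$ projects onto $\Z_q$, then so does $\bigcap_nH_n$.
\end{lem}
\begin{proof}
Write $M$ as an increasing union of finite groups $M_k$. Choose an increasing sequence of Sylow $q$-subgroups $\Sigma_k\leq M_k$, with union $\Sigma$. By normality, $\Sigma_k\cap H_n$ is a Sylow $q$-subgroup of $M_k\cap H_n$. So $\Sigma\cap H_n$ projects onto $\Z_q$.

An infinite elementary abelian subgroup of $\Sigma$ would meet $\Gamma^q$ in a group with an infinite coordinate projection, so there is none. A locally finite $q$-group with no infinite elementary abelian subgroup is a \v{C}ernikov group, and so has no infinite descending chain of subgroups (see \cite[Chapters 1 and 3]{KW73}). Hence $\Sigma\cap H_n$ is eventually constant.
\end{proof}

For a countable limit ordinal $\lambda$, let $\C_\lambda$ be the class of relations which are Borel reducible to $J_\beta$ for some $\beta<\lambda$. Fact~\ref{fact;CC} and Lemma~\ref{lem;induce} give the following.
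\begin{itemize}
\item $\C_\lambda$ contains equality on every Polish space. It is closed under countable powers, finite products, Borel pullbacks and finite intersections, and under adjoining one new class.
\item If $R\in\C_\lambda$ and $\Gamma^q$ acts on the set of $R$-classes, with $q$ finite, then $\Gamma^qR\in\C_\lambda$.
\item A countable intersection of members of $\C_\lambda$ is Borel reducible to $(\bigoplus_{\beta<\lambda}J_\beta)^\omega$, and so to $J_\lambda$.
\end{itemize}

\begin{defn}
Let $\sigma(w_0,\dots,w_{q-1})=(w_1,\dots,w_{q-1},w_0)$. A Borel equivalence relation $S$ on $Y$ has \textbf{detectable rotations} if for each prime $q$ there are $R_{q,n}\in\C_\omega$ on $Y^q$, $n<\omega$, containing $S^q$, such that
\[
(\forall n\ \ \sigma w\mathrel{R_{q,n}}w)\implies\sigma w\mathrel{S^q}w.
\]
\end{defn}

\begin{lem}\label{lem;stabilizers}
Suppose that $S$ has detectable rotations and a countable torsion group $\Omega$ acts on a countable set $I$. There is a decreasing sequence of relations $R_n\in\C_\omega$ on $Y^I$, containing $S^I$ and preserved by $\Omega$, such that for $g\in\Omega$,
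\[
(\forall n\ \ gw\mathrel{R_n}w)\implies gw\mathrel{S^I}w.
\]
\end{lem}
\begin{proof}
Put $w\mathrel{R_n}w'$ if $(w\circ t)\mathrel{R_{q,k}}(w'\circ t)$ for all primes $q\leq n$, all $k\leq n$ and all $t\in I^q$. This is a pullback of a finite product of countable powers of members of $\C_\omega$. It contains $S^I$ and is preserved by $\Omega$.

Suppose that $g$ fixes each $[w]_{R_n}$ and moves $[w]_{S^I}$. Replacing $g$ by a power, we may assume that $g^q$ fixes $[w]_{S^I}$ for a prime $q$. Choose $i$ such that $w(i)$ and $w(g^{-1}i)$ are not $S$-related. Let $t=(i,g^{-1}i,\dots,g^{-(q-1)}i)$ and $u=w\circ t$. Then $(gw)\circ t$ is $S^q$-related to $\sigma u$, so $\sigma u\mathrel{R_{q,k}}u$ for all $k$. But $\sigma u$ and $u$ are not $S^q$-related, a contradiction.
\end{proof}

\begin{prop}\label{prop;rotations}
Every $J_\alpha$ has detectable rotations.
\end{prop}
\begin{proof}
This is clear for $J_0$. It passes to a countable disjoint union on $\bigsqcup_jY_j$. Indeed, extend each relation given on $Y_j^q$ by making the complement of $Y_j^q$ one class, and add the relation which records the summand of each coordinate. It remains to pass from $S$ to $S^{[\Gamma]}$.

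Fix a prime $q$. Let $\Omega=\Gamma^q\rtimes\Z_q$ act on $I=\Z_q\times\Gamma$, so that a generator of $\Z_q$ acts on $Y^I=(Y^\Gamma)^q$ as $\sigma$. Then $(S^{[\Gamma]})^q=\Gamma^qS^I$. Take $R_n$ from Lemma~\ref{lem;stabilizers}, and let $H_n(w)\leq\Omega$ be the stabilizer of $[w]_{R_n}$, a Borel function of $w$. Define
\[
w\mathrel{R_n'}w'\iff w\mathrel{R_n}w'\text{ and }H_k(w)=H_k(w')\text{ for all }k<\omega.
\]
The second condition is a pullback of equality, so $R'_n\in\C_\omega$. Also $R'_n$ contains $S^I$ and is preserved by $\Omega$. Hence the relations $\Gamma^qR'_n$ lie in $\C_\omega$ and contain $(S^{[\Gamma]})^q$.

Suppose that $\sigma w$ and $w$ are $\Gamma^qR_n'$-related for all $n$. The stabilizer of $[w]_{R'_n}$ is $H_n(w)\cap M$, where $M$ is the intersection of the normalizers in $\Omega$ of all the $H_k(w)$. These stabilizers form a decreasing sequence of normal subgroups of $M$, and each projects onto $\Z_q$. By Lemma~\ref{lem;compact} there is $v\in\Gamma^q$ with $v\sigma\in\bigcap_nH_n(w)$. Then $v\sigma w\mathrel{S^I}w$, so $\sigma w$ and $w$ are $(S^{[\Gamma]})^q$-related.
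\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm;proper}]
We show by induction that each $J_\alpha$ is a countable intersection of members of $\C_{\omega\cdot2}$. This gives $J_\alpha\leq_BJ_{\omega\cdot2}$, and the case $\alpha=\omega\cdot2+1$ shows that the jump is not proper.

The claim is clear for $J_0$, and passes to countable disjoint unions as in the previous proof. So let $S=\bigcap_nS_n$, with $S_n\in\C_{\omega\cdot2}$, be an iterate or a disjoint union of iterates. By Proposition~\ref{prop;rotations} and its proof, $S$ has detectable rotations. Apply Lemma~\ref{lem;stabilizers} to $\Gamma$ acting on itself, and let $R=\bigcap_nR_n$. Then $R\leq_BJ_\omega$, so each $\Gamma(R\cap S_n^\Gamma)$ is in $\C_{\omega\cdot2}$. It suffices to show that
\[
S^{[\Gamma]}=\bigcap_n\Gamma(R\cap S_n^\Gamma).
\]
The inclusion from left to right is clear. Suppose that for each $n$ there is $\gamma_n$ such that $\gamma_nw$ and $w'$ are $(R\cap S_n^\Gamma)$-related. Then $\gamma_0^{-1}\gamma_nw\mathrel Rw$, so $\gamma_nw\mathrel{S^\Gamma}\gamma_0w$ by Lemma~\ref{lem;stabilizers}. Therefore $\gamma_0w\mathrel{S_n^\Gamma}w'$ for all $n$, that is, $\gamma_0w\mathrel{S^\Gamma}w'$.
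\end{proof}

\end{document}
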